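\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\cA}{\mathrm{A}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rb}{\bar R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Time Dilation of Charged Quantum Clocks to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a time dilation formula for charged quantum clocks in stationary gravitational and electromagnetic fields, with no expansion in the velocity, the field strength or the clock energy. At late times the mean reading of clock A per unit reading of clock B is $\la\Rb_\cA\ra\la\Rb_\cB^{-2}\ra/\la\Rb_\cB^{-1}\ra$, where $\Rb$ is the time-averaged derivative of the Hamiltonian with respect to the rest mass. We also obtain the full limiting distribution. In a static magnetic field the formula for the mean is exact at all times. For cyclotron motion, we show that the largest quantum time dilation attainable with $k$ superposed coherent states is fixed by the largest zero of a Charlier polynomial.
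\end{abstract}

\maketitle

\section{Introduction}

A quantum clock does not follow a single worldline, so its time dilation has to be defined statistically. Smith and Ahmadi \cite{SA} defined it, in the framework of Page and Wootters \cite{PW}, by the probability that one clock reads $\tau_\cA$ when another reads $\tau_\cB$. Chiba and Kinoshita applied this definition to weak gravitational fields \cite{CK1} and to charged clocks accelerated by electromagnetic fields \cite{CK}. They found that the conditional mean has the classical form, with the kinetic and potential terms replaced by expectation values. In an example, they also found that superposing two cyclotron coherent states changes the time dilation by about $10\%$.

These results hold at first order in $1/c^2$. They rest on perturbation theory in the coupling between the clock and its motion, whose effect grows with the elapsed time. Other clock models and higher corrections are studied in \cite{KLW,Debski,Ardenghi}. Oliveira and Landulfo \cite{OL1,OL2} went beyond slow motion with a covariant formalism based on evolution in proper time. They evaluated two-clock distributions for quasiclassical states and their superpositions, for free motion and for a uniform magnetic field in flat spacetime. To our knowledge, no all-order formula has been given for general states in curved spacetime with general fields. Nor is it known how large the interference effect can be.

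We address both questions for the model and the conditional probability of \cite{CK}. Our main result is the limit law (\ref{law}), with mean (\ref{main}). It covers bound clocks as well as clocks that escape to an asymptotically flat region. It shows that the classical form of the mean, a ratio of two average rates, fails beyond leading order. Our second result is the optimal bound (\ref{charlier}) on the interference effect.

Two ingredients are known. The rate of a clock has long been identified with the mass derivative of the Hamiltonian \cite{Greenberger,Kudaka,Yudin} (see also \cite{Response}). Our treatment of its time average follows that of the asymptotic velocity in a periodic potential \cite{AK}.

In Sec.~\ref{sec2} we construct the rate operator and derive the time dilation formula. In Sec.~\ref{sec3} we apply it to magnetic fields and to superpositions of cyclotron states. Appendix \ref{appA} contains the estimates for a single clock, and Appendix \ref{appB} proves the bound on superpositions. We set $\hbar=c=1$.

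\section{Charged Quantum Clock Particles in Stationary Spacetime}
\label{sec2}

\subsection{Hamiltonian}

Consider a particle of charge $q$ and total rest mass $M=m+H^{\rm clock}$. The background has lapse $\alpha$, shift $\beta^i$, three-metric $\gamma_{ij}$ and electromagnetic potential $A_\mu$, all independent of $t$. With $\Pi_i=P_i-qA_i$, the positive-energy branch of the mass-shell constraint gives the Hamiltonian \cite{CK}
\begin{equation}
h=\alpha\sqrt{\gamma^{ij}\Pi_i\Pi_j+M^2}-qA_0-\beta^i\Pi_i .
\end{equation}
Classically, $\partial h/\partial M=d\tau/dt$.

We quantize it as
\begin{equation}
h(M)=\ve(M)+V,\qquad \ve(M)=\sqrt{K+M^2\alpha^2}.
\label{ham}
\end{equation}
Here $K\ge0$ is any self-adjoint ordering of $\alpha^2\gamma^{ij}\Pi_i\Pi_j$, and $V$ is a symmetric ordering of $-qA_0-\beta^i\Pi_i$. We assume that $h(M)$ is self-adjoint on $D(\ve)\cap D(V)$ and that
\begin{equation}
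0<\alpha_-\le\alpha\le\alpha_+<\infty,\qquad V\ge-\eta\,\ve(M)-{\rm const},\quad 0\le\eta<1 .
\label{assume}
\end{equation}
These conditions are meant to exclude horizons, ergoregions and supercritical electric fields. They do not require weak fields. The particle may be confined by reflecting walls.

As in \cite{SA,CK}, the clock is ideal. A state is a function $\psi(M)$ with values in the external Hilbert space, the proper time observable is $T=i\partial_M$, and the total Hamiltonian acts as $(H\psi)(M)=h(M)\psi(M)$.

In this section the initial state of each clock is normalized, smooth in $M$, supported in a compact subset of $M>0$, and of bounded energy. Such states are dense among the states of positive mass.\footnote{The Gaussian clock states of \cite{CK} have an unphysical tail at $M\le0$, which we cut off. The definition of $h$ for $M\le0$ then plays no role.} The internal and external degrees of freedom may be entangled.

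\subsection{Rate Operator}

Put $G_M=(\ve(M)^2+\lambda^2)^{-1}$. The integral representation of the square root gives
\begin{equation}
\ve(M)-\ve(M')=\frac{2}{\pi}(M^2-M'^2)\int_0^\infty d\lambda\,\lambda^2\,G_M\,\alpha^2\,G_{M'} .
\label{diff}
\end{equation}
The integral converges in norm. Hence $h(M)$ depends on $M>0$ through a bounded analytic perturbation, and its derivative is
\begin{equation}
R(M):=\partial_Mh(M)=\frac{4M}{\pi}\int_0^\infty d\lambda\,\lambda^2\,G_M\,\alpha^2\,G_M .
\label{rate}
\end{equation}
We call $R$ the rate operator.

Since the square root is operator monotone, $M\alpha\le\ve$, and so $M\alpha_-^2\le M\alpha^2\le\alpha_+\ve$. Inserting this in Eq.~(\ref{rate}) and using $\frac4\pi\int_0^\infty d\lambda\,\lambda^2G_M^2=\ve^{-1}$, we find
\begin{equation}
M\alpha_-^2\,\ve^{-1}\le R\le\alpha_+ .
\label{bounds}
\end{equation}
The upper bound is the quantum version of $d\tau/dt\le\alpha$.

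The lower bound says that a clock of bounded energy cannot stop. Indeed, by Eq.~(\ref{assume}) a bound on $\la h\ra$ is a bound on $\la\ve\ra$, and $\la\ve^{-1}\ra\ge1/\la\ve\ra$. Thus, for each $E$ and each compact range of positive masses, there is a constant $R_->0$ such that
\begin{equation}
\la R\ra\ge R_-\quad\text{whenever}\quad\la h\ra\le E .
\label{mourre}
\end{equation}

\subsection{Probabilistic Time Dilation}

The probability density for the reading $\tau$ at coordinate time $t$ is
\begin{equation}
p(\tau|t)=\|\Psi(t,\tau)\|^2,\qquad
\Psi(t,\tau)=\int\frac{dM}{\sqrt{2\pi}}\,e^{iM\tau}e^{-ih(M)t}\psi(M).
\label{Psi}
\end{equation}
For two clocks in the initial state $\psi_\cA\otimes\psi_\cB$, the conditional probability of \cite{SA,CK} is
\begin{equation}
{\rm Prob}[T_\cA=\tau_\cA|T_\cB=\tau_\cB]=\int dt\,w(t|\tau_\cB)\,p_\cA(\tau_\cA|t),\qquad
w(t|\tau_\cB)=\frac{p_\cB(\tau_\cB|t)}{\int dt'\,p_\cB(\tau_\cB|t')},
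\label{cond}
\end{equation}
wherever the denominator is nonzero.

The integrals run over all times, so we must control their tails. In Appendix \ref{appA1} we deduce from Eq.~(\ref{mourre}) that there is a $\vartheta>0$ such that, for every $N$ and as $t\to\pm\infty$,
\begin{equation}
\int_{\tau/t\le\vartheta}d\tau\,p(\tau|t)=O(|t|^{-N}),\qquad
\sup_{|\tau|\le\vartheta|t|/2}p(\tau|t)=O(|t|^{-N}).
\label{tail}
\end{equation}
In particular, all moments of $w$ are finite.

Differentiating $e^{-ih(M)t}$ with respect to $M$ gives the Heisenberg operator
\begin{equation}
T(t)=T+tR_t,\qquad R_t=\frac1t\int_0^tds\,R(s),\qquad R(s)=e^{iHs}Re^{-iHs}.
\label{heis}
\end{equation}
Together with Eq.~(\ref{bounds}), this implies
\begin{equation}
\|T(t)\psi\|\le\|T\psi\|+\alpha_+|t| .
\label{second}
\end{equation}
The conditional mean therefore exists, and it is given exactly by
\begin{equation}
\la T_\cA\ra_{\tau_\cB}=\la T_\cA(0)\ra+\int dt\,w(t|\tau_\cB)\int_0^tds\,\la R_\cA(s)\ra .
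\label{exact}
\end{equation}

\subsection{Time Dilation}

We now eliminate the coordinate time. Assume that each clock falls under one of the following cases, not necessarily the same one.
\begin{itemize}
\item[(a)] The clock is bound: for almost every $M$, $\psi(M)$ lies in the closed span of the eigenvectors of $h(M)$.
\item[(b)] The state is arbitrary and the background is asymptotically flat. We use this condition in operator form: $(\alpha^2-1)\chi$ and $V\chi$ are compact for every spectral projection $\chi$ of $h(M)$ onto a bounded interval. This is how the decay of $\alpha-1$, $A_0$ and $\beta^i$ enters. The magnetic field need not decay.
\item[(c)] $R$ commutes with $h$.
\end{itemize}
In Appendix \ref{appA2} we show that in each case $R_t$ converges strongly, on the states concerned, to an operator $\Rb$ as $t\to\infty$. In case (c), $\Rb=R$. In cases (a) and (b),
\begin{equation}
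\Rb=\sum_EP_ERP_E\quad\text{on bound states},\qquad
\Rb=\frac Mh\quad\text{on the continuous spectrum},
\label{Rbar}
\end{equation}
where the $P_E$ are the eigenprojections of $h(M)$.

In Appendix \ref{appA3} we show that the distribution of $T(t)/t$ converges to that of $\Rb$ in the initial state. By Eqs.~(\ref{bounds}) and (\ref{tail}), the limit is supported in $[\vartheta,\alpha_+]$.

First let the reading of B lie in a window $[\tau,(1+\delta)\tau]$, with any fixed $\delta>0$. Let $F$ be a continuous function of at most linear growth. The conditional expectation of $F(T_\cA/T_\cB)$ is $I_F/I_1$, where
\begin{equation}
I_F=\int dt\int d\tau_\cA\int_\tau^{(1+\delta)\tau}d\tau_\cB\,F(\tau_\cA/\tau_\cB)\,p_\cA(\tau_\cA|t)\,p_\cB(\tau_\cB|t).
\end{equation}
By Eqs.~(\ref{tail}) and (\ref{second}), the times $t<0$ and $t>(1+\delta)\tau/\vartheta$ contribute only $O(1)$ as $\tau\to\infty$.

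For the remaining times put $t=s\tau$. The independent variables $T_\cA(t)/\tau$ and $T_\cB(t)/\tau$ converge in distribution to $s\Rb_\cA$ and $s\Rb_\cB$. Their second moments are bounded by Eq.~(\ref{second}), which allows linear growth of $F$. For all but countably many $s$, the limit of the second variable has no weight at the endpoints $1$ and $1+\delta$. Dominated convergence in $s$ then gives
\begin{equation}
\frac{I_F}{\tau}\to\int_0^\infty ds\,\Big\la F(\Rb_\cA/\Rb_\cB)\,{\bf 1}_{[1,1+\delta]}(s\Rb_\cB)\Big\ra
=\delta\,\Big\la F(\Rb_\cA/\Rb_\cB)\,\Rb_\cB^{-1}\Big\ra .
\end{equation}
The width of the window cancels in the ratio, and we arrive at the limit law
\begin{equation}
\lim_{\tau\to\infty}\big\la F(T_\cA/T_\cB)\big\ra_{\rm cond}
=\frac{\big\la F(\Rb_\cA/\Rb_\cB)\,\Rb_\cB^{-1}\big\ra}{\la\Rb_\cB^{-1}\ra}.
\label{law}
\end{equation}
Expectation values on the right refer to $\psi_\cA\otimes\psi_\cB$. Taking $F(x)=x$ yields the time dilation formula
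\begin{equation}
\boxed{\ \kappa_{\cA|\cB}:=\lim_{\tau\to\infty}\big\la T_\cA/T_\cB\big\ra_{\rm cond}
=\la\Rb_\cA\ra\,\frac{\la\Rb_\cB^{-2}\ra}{\la\Rb_\cB^{-1}\ra}\ }
\label{main}
\end{equation}

\subsection{Sharp Readings}

For a trapped reference clock the window can be removed. Suppose that $\psi_\cB=\sum_j\psi_j$ is a finite sum with $h(M)\psi_j(M)=E_j(M)\psi_j(M)$. Here each $\psi_j$ is smooth, with compact support in an interval on which the eigenvalue $E_j$ is analytic. Suppose also that no two of the functions $E_j$ are translates of each other in $M$.

Both conditions hold for all our states if $h$ has compact resolvent and $K$ has a positive lower bound. Indeed, Eq.~(\ref{diff}) then extends through $M=0$, so the eigenvalues and eigenprojections are analytic for all real $M$ \cite{Kato}. Only finitely many distinct branches have energy below a given bound on the mass support. A relation $E_j(M+b)\equiv E_l(M)$ with $b>0$ would give $E_j'(b)=E_l'(0)=0$, contrary to Eq.~(\ref{bounds}).

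Differentiating the eigenvalue equation gives $\Rb\psi_j=E_j'\psi_j$ with $E_j'>0$. Let $M_j(E)$ be the inverse function of $E_j(M)$. Changing variables in Eq.~(\ref{Psi}), we have
\begin{equation}
\Psi_\cB(t,\tau)=\int\frac{dE}{\sqrt{2\pi}}\,e^{-iEt}\sum_je^{iM_j(E)\tau}\varphi_j(E),\qquad
\varphi_j(E)=M_j'(E)\,\psi_j(M_j(E)).
\end{equation}
Multiplication by $t$ acts as $-i\partial_E$. Plancherel's theorem therefore gives, for $n=0,1,2,\dots$,
\begin{equation}
\int dt\,\Big(\frac t\tau\Big)^np_\cB(\tau|t)
=\sum_{j,l}\int dE\,(M_j')^n\,e^{i(M_j-M_l)\tau}\la\varphi_l|\varphi_j\ra+O(\tau^{-1}).
\end{equation}
For $j\ne l$ the phase is analytic and not constant, so the term tends to zero by the Riemann--Lebesgue lemma. The $\psi_j(M)$ are mutually orthogonal for almost every $M$, so the diagonal terms add up to $\la\Rb_\cB^{-n-1}\ra$.

Thus, under the weight $w$, all moments of $s=t/\tau$ converge to those of $\Rb_\cB^{-1}$ with weight $\Rb_\cB^{-1}/\la\Rb_\cB^{-1}\ra$. The limit has compact support in $s>0$, so the distributions converge as well.

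The expectation of $F(T_\cA(s\tau)/\tau)$ tends to $\la F(s\Rb_\cA)\ra$ uniformly on compact subsets of $s>0$, and it is bounded by ${\rm const}\,(1+|s|)$. Hence Eqs.~(\ref{law}) and (\ref{main}) also hold under the sharp condition $T_\cB=\tau$. In particular,
\begin{equation}
\la T_\cA\ra_{\tau_\cB}=\kappa_{\cA|\cB}\,\tau_\cB+o(\tau_\cB).
\end{equation}

\subsection{Comparison with the Leading Order}

For slow motion in a Newtonian potential $\Phi$, a formal expansion gives $R\simeq1+\Phi-\Pi^2/2m^2$. To first order, Eq.~(\ref{main}) becomes
\begin{equation}
\kappa_{\cA|\cB}\simeq1-\overline{\Big\la\frac{\Pi_\cA^2}{2m_\cA^2}-\Phi_\cA\Big\ra}
+\overline{\Big\la\frac{\Pi_\cB^2}{2m_\cB^2}-\Phi_\cB\Big\ra},
\end{equation}
where the bar denotes the time average. This is the formula of \cite{CK}, with its expectation values averaged along the motion.

The average matters, because $A_0$ and $\beta^i$ act through it although they do not appear in $R$. An ion released from rest in a harmonic electrostatic trap is slowed according to half its oscillation energy, not its initial kinetic energy. For an all-order example, take a clock bound by $V=-Z/r$ in flat spacetime, with $0<Z<1/2$. Scaling gives $E_j\propto M$, and hence $\Rb=h/M$.

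Beyond leading order, Eq.~(\ref{main}) is not a ratio of mean rates. Two applications of the Cauchy--Schwarz inequality give $\la\Rb^{-2}\ra/\la\Rb^{-1}\ra\ge\la\Rb^{-1}\ra\ge1/\la\Rb\ra$. Therefore
\begin{equation}
\kappa_{\cA|\cB}\ge\frac{\la\Rb_\cA\ra}{\la\Rb_\cB\ra},\qquad
\kappa_{\cA|\cB}\,\kappa_{\cB|\cA}\ge1 .
\label{recip}
\end{equation}
The first inequality is an equality exactly when $\Rb_\cB$ is sharp, and the second exactly when both rates are sharp. For a small spread, the first is exceeded by a relative amount $2\,{\rm Var}(\Rb_\cB)/\la\Rb_\cB\ra^2$.

In particular, two identically prepared clocks with an uncertain rate each find the other ahead on average. The cause is statistical. A slow branch of B shows a given reading for longer, and so it has more weight in Eq.~(\ref{cond}), as in the inspection paradox of renewal theory \cite{Feller}. The mean of $1/\Rb_\cB$ also exceeds the inverse of the mean. A failure of reciprocity between quantum clocks was noted in a different setting in \cite{HSL}.

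\section{Time Dilation in a Magnetic Field}
\label{sec3}

\subsection{Exact Formula at Finite Times}

Take flat spacetime with a static magnetic field of any profile. Then $K=({\bf P}-q{\bf A})^2$, $V=0$, and
\begin{equation}
R=\Gamma^{-1},\qquad\Gamma=\sqrt{1+K/M^2}.
\end{equation}
Let each clock start in a product state $f(M)u$, where $f$ is real, smooth and compactly supported in $M>0$. No energy cutoff is needed here. We only require $\la K\ra<\infty$.

Since $f$ is real, $\la T_\cA(0)\ra=0$, and so $\la T_\cA(t)\ra=t\la\Gamma_\cA^{-1}\ra$.

For B, work at a fixed spectral value of $K$ and use $E=\sqrt{K+M^2}$ as the integration variable. Since $dM/dE=\Gamma$, the amplitude (\ref{Psi}) is the Fourier transform in $E$ of $\Gamma fe^{iM\tau}$. Plancherel's theorem gives
\begin{equation}
\int dt\,p_\cB(\tau|t)=\la\Gamma_\cB\ra,\qquad
\int dt\,t\,p_\cB(\tau|t)=\tau\la\Gamma_\cB^2\ra .
\end{equation}
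In the second integral, the derivative of the real factor $\Gamma f$ integrates to zero. The integral converges absolutely: at fixed $K$, the Cauchy--Schwarz inequality bounds $\int dt\,|t|\,p_\cB$ by a constant times $1+K$.

We conclude that, for every $\tau_\cB$,
\begin{equation}
\la T_\cA\ra_{\tau_\cB}=\tau_\cB\,\la\Gamma_\cA^{-1}\ra\,\frac{\la\Gamma_\cB^2\ra}{\la\Gamma_\cB\ra}.
\label{magnetic}
\end{equation}
Thus Eq.~(\ref{main}) holds here without any limit.

\subsection{Superposition}

Let A move in the plane perpendicular to a uniform field $B$, with $qB>0$. Then $K=qB(2a^\dagger a+1)$, where $a$ lowers the Landau level. A coherent state with $a|z\ra=z|z\ra$ describes an orbit of radius $r_0$, where $\nu:=|z|^2=qBr_0^2/2$.

Consider a superposition of coherent states with this radius, and put $\omega=qB/m$. At leading order, $\la\Gamma^{-1}\ra\simeq1-(\omega/m)(\la a^\dagger a\ra+\frac12)$. The quantum time dilation $K_Q$ of \cite{CK} is the excess dilation over that of a statistical mixture. Relative to the classical factor, it is
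\begin{equation}
\frac{K_Q}{\omega^2r_0^2/2}=\frac{\la a^\dagger a\ra}{\nu}-1 .
\end{equation}

Let $x_k(\nu)$ be the largest zero of the Charlier polynomial
\begin{equation}
C_k(x)=\sum_{l=0}^k\binom kl(-\nu)^{k-l}\,x(x-1)\cdots(x-l+1).
\label{Ck}
\end{equation}
In Appendix \ref{appB} we prove that every superposition of $k$ coherent states with $|z_j|^2\le\nu$ satisfies
\begin{equation}
\boxed{\ \la a^\dagger a\ra\le x_k(\nu)\ }
\label{charlier}
\end{equation}
whatever its coefficients and orbit centers. The bound is optimal, since it is approached by $k$ states that coalesce on one orbit.

Because $\Gamma^{-1}$ is convex and decreasing in $a^\dagger a$, Jensen's inequality turns this into a bound valid to all orders,
\begin{equation}
\la\Gamma_\cA^{-1}\ra\ge\int dM\,f(M)^2\Big[1+\frac{qB\,(2x_k(\nu)+1)}{M^2}\Big]^{-1/2}.
\end{equation}
The latter is optimal at leading order in $qB/M^2$.

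For two states of the same radius, Appendix \ref{appB} gives both extremes. The mean $\la a^\dagger a\ra$ lies between the zeros $x_\pm=\nu+\frac12\pm\sqrt{\nu+\frac14}$ of $C_2$, so that
\begin{equation}
\frac{1-\sqrt{1+4\nu}}{2\nu}\le\frac{K_Q}{\omega^2r_0^2/2}\le\frac{1+\sqrt{1+4\nu}}{2\nu}.
\label{two}
\end{equation}

The states $|\sqrt\nu e^{i\theta_0}\ra+e^{i\phi}|\sqrt\nu e^{-i\theta_0}\ra$ studied in \cite{CK} approach both ends. For $\phi=\pi+2\theta_0x_\mp$ and $\theta_0\to0$, they tend after normalization to a multiple of $(a^\dagger a-x_\mp)|\sqrt\nu\ra$. This state has $\la a^\dagger a\ra=x_\pm$, because $C_2$ is orthogonal to linear polynomials under the Poisson distribution.

The example of \cite{CK} is the $^{40}{\rm Ar}^{13+}$ clock ion \cite{King} with $B=1\,{\rm T}$ and $r_0=10^{-7}\,{\rm m}$, for which $\nu\simeq99$. Equation (\ref{two}) gives the range from $-9.6\%$ to $+10.6\%$. The $10\%$ found there is therefore essentially the most that two states can give.

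With three states the optimal enhancement is about $19\%$. In general, Appendix \ref{appB} shows that
\begin{equation}
x_k(\nu)\le\big(\sqrt\nu+\sqrt{k-1}\big)^2,\qquad
x_k(\nu)=\nu+\xi_k\sqrt\nu+O(1)\quad(\nu\to\infty),
\label{asym}
\end{equation}
where $\xi_k$ is the largest zero of the Hermite polynomial $He_k$. Doubling the classical factor for this ion would thus require at least 18 coherent states.

\section{Summary}

We have derived the time dilation of charged quantum clocks in stationary backgrounds without a post-Newtonian expansion. Equation (\ref{exact}) holds at every reading. For bound clocks and in asymptotically flat backgrounds, the late-time distribution is Eq.~(\ref{law}) and its mean is Eq.~(\ref{main}). In a static magnetic field the formula for the mean holds at all times.

The formula of Chiba and Kinoshita is the first-order term. At the next order, the spread in the rate of the reference clock breaks reciprocity. This correction is far too small to observe with slow ions. The interference effect is much larger, and Eq.~(\ref{charlier}) gives its optimal upper bound for any number of coherent states.

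Our results concern ideal clocks with the Hamiltonian (\ref{ham}), and they neglect spin, radiation and pair creation. For a general unbound reference clock we have proved the limit law for a window of readings, but not for a sharp reading. We have also not determined the optimal lower bound on $K_Q$ for $k>2$.

\appendix

\section{Long-Time Behavior of a Single Clock}
\label{appA}

\subsection{Minimal Rate}
\label{appA1}

We use Theorem 1.1 of Hunziker, Sigal and Soffer \cite{HSS} in the following form. Let $H$ and $T$ be self-adjoint. Suppose that all multiple commutators of $T$ with $g(H)$ are bounded for every $g\in C_0^\infty(\mathbb R)$. Suppose also that $i[H,T]\ge\theta>0$ as a form on the spectral subspace of $H$ for an open interval $\Delta$. Then, for $g\in C_0^\infty(\Delta)$, $0<\theta'<\theta$ and every $N$,
\begin{equation}
\big\|{\bf 1}(T\le\tau_0+\theta't)\,e^{-iHt}g(H)\,{\bf 1}(T\ge\tau_0)\big\|\le{\rm const}\;t^{-N}
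\label{hss}
\end{equation}
for $t>0$, uniformly in $\tau_0$.

To apply it, we modify $h$ outside the mass support of $\psi$. Choose a smooth positive function $\mu$ on $\mathbb R$ that equals $M$ on this support and whose derivative has compact support, with $0\le\mu'\le1$. Put
\begin{equation}
\tilde h(M)=h(\mu(M))+M-\mu(M).
\end{equation}
The corresponding $\tilde H$ evolves $\psi$ in the same way as $H$. All derivatives of $\tilde h$ are uniformly bounded, so the commutator condition holds. Moreover,
\begin{equation}
i[\tilde H,T]=\mu'R(\mu)+1-\mu' .
\end{equation}

Let $\Delta$ be a bounded open interval containing the energy support of $\psi$, and let $g=1$ on that support. Where $\mu'\ne0$, the difference $M-\mu$ is bounded, so $h(\mu)$ is bounded on the spectral subspace of $\Delta$. Equation (\ref{mourre}) then gives $i[\tilde H,T]\ge\theta:=\min(R_-,1)$ on this subspace.

Take $\theta'=\theta/2$ and $\tau_0=-\theta t/4$. Since $\psi$ is smooth with compact support, $\|{\bf 1}(T<\tau_0)\psi\|=O(t^{-N})$. Equation (\ref{hss}) now gives the first estimate in Eq.~(\ref{tail}) for $t>0$, with $\vartheta=\theta/4$. For $t<0$, apply the same argument to the pair $(-\tilde H,-T)$.

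Finally, the compact mass support implies that $\Psi(t,\cdot)$ equals its convolution with a fixed Schwartz function. Split the convolution at $|\tau'|=\vartheta|t|$ and apply the Cauchy--Schwarz inequality. For $|\tau|\le\vartheta|t|/2$, the inner part is $O(|t|^{-N})$ by the first estimate, and the outer part is $O(|t|^{-N})$ by the decay of the Schwartz function. This proves the second estimate.

\subsection{Time Average of the Rate}
\label{appA2}

Since $\|R_t\|\le\alpha_+$, it suffices to prove convergence at fixed $M$ on a set of vectors with dense span in the relevant subspace. Dominated convergence in $M$ does the rest. Case (c) is immediate.

If $hu=Eu$, the mean ergodic theorem gives
\begin{equation}
R_tu=\frac1t\int_0^tds\,e^{i(h-E)s}Ru\to P_ERu .
\end{equation}
This settles case (a), and the bound states in case (b).

It remains to treat the continuous spectrum in case (b). Because $\ve\ge M\alpha_-$ and $V\chi$ is compact, the essential spectrum of $h$ lies in $[M\alpha_-,\infty)$. Let $u$ belong to the continuous subspace, with energy in $[M\alpha_-,E]$. Let $\chi$ be the spectral projection for $[M\alpha_-/2,E+1]$.

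Differentiating $\ve^2=K+M^2\alpha^2$ as a form gives $\ve R+R\ve=2M\alpha^2$. Multiplying by $\chi$ on both sides and using $\ve\chi=h\chi-V\chi$, we obtain
\begin{equation}
h\,\chi R\chi+\chi R\chi\,h=2M\chi+C,
\end{equation}
with $C$ compact. Since $h$ is strictly positive on the range of $\chi$, the solution is
\begin{equation}
\chi R\chi=\int_0^\infty ds\,e^{-sh}(2M\chi+C)e^{-sh}=\frac Mh\,\chi+C',
\end{equation}
with $C'$ compact. By the RAGE theorem \cite{RS}, the time average of $\|C'e^{-ihs}u\|$ tends to zero. Hence $\chi R_tu\to(M/h)u$.

The remainder $(1-\chi)R_tu$ is $O(1/t)$, because it connects two spectral subspaces separated by a gap. This proves Eq.~(\ref{Rbar}).

\subsection{Limit Distribution}
\label{appA3}

In each case, $R_t\to\Rb$ strongly on a closed subspace that contains $\psi$ and is invariant under $\Rb$. For nonreal $\zeta$, put $u=(\Rb-\zeta)^{-1}\psi$. Let $v$ be smooth with compact support in $M>0$. By Eq.~(\ref{heis}),
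\begin{equation}
\Big(\frac{T(t)}t-\zeta\Big)v-\psi=\frac{Tv}t+(R_t-\zeta)(v-u)+(R_t-\Rb)u .
\end{equation}
Apply $(T(t)/t-\zeta)^{-1}$, whose norm is at most $1/|{\rm Im}\,\zeta|$. Let $t\to\infty$, and then $v\to u$. We find $(T(t)/t-\zeta)^{-1}\psi\to u$. The Stieltjes transforms of the distributions of $T(t)/t$ thus converge to that of $\Rb$, and so the distributions converge.

\section{Superpositions of Coherent States}
\label{appB}

\subsection{Recursion}

Let $|z_1\ra,\dots,|z_k\ra$ be linearly independent coherent states with $|z_j|^2\le\nu$. Their orbit centers are arbitrary and are suppressed in the notation. Let $P_j$ project onto the span of the first $j$ states.

This span is invariant under $a$. We denote the restriction of $a$ by $a_j$ and put $N_j=a_j^\dagger a_j=P_ja^\dagger aP_j$. The largest value of $\la a^\dagger a\ra$ in the span of all $k$ states is $\|N_k\|$.

In the Gram--Schmidt basis,
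\begin{equation}
a_{j+1}=\begin{pmatrix}a_j&v\\0&z_{j+1}\end{pmatrix},\qquad
a_{j+1}a_{j+1}^\dagger=\begin{pmatrix}W&\bar z_{j+1}v\\ z_{j+1}v^\dagger&|z_{j+1}|^2\end{pmatrix},\qquad
W=a_ja_j^\dagger+vv^\dagger .
\end{equation}
Since $W=P_jaP_{j+1}a^\dagger P_j$ and $aa^\dagger=a^\dagger a+1$, we have
\begin{equation}
a_ja_j^\dagger\le W\le N_j+1 .
\label{W}
\end{equation}

Put $D_j(x)=\det(x-N_j)=\det(x-a_ja_j^\dagger)$ and $\rho=v^\dagger(x-W)^{-1}v$. The Schur complement formula gives $D_{j+1}=\det(x-W)\,[x-|z_{j+1}|^2(1+\rho)]$. The formula for a rank-one perturbation gives $D_j=\det(x-W)(1+\rho)$. Hence
\begin{equation}
D_{j+1}(x)=x\det(x-W)-|z_{j+1}|^2D_j(x).
\label{rec}
\end{equation}

\subsection{Comparison}

Consider the span of the displaced number states $e^{\sqrt\nu(a^\dagger-a)}|l\ra$ with $l<j$ and a fixed orbit center. We mark the corresponding matrices with a star. This span is also invariant under $a$, and $a_j^\star=\sqrt\nu+J_j$, where $J_j$ is the annihilation operator truncated to $j$ levels.

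Here $a^\dagger$ maps the $j$th span into the next one, so $W^\star=N_j^\star+1$ exactly. Equation (\ref{rec}) becomes
\begin{equation}
D^\star_{j+1}(x)=xD^\star_j(x-1)-\nu D^\star_j(x),\qquad D_1^\star(x)=x-\nu .
\end{equation}
Its solution is $D^\star_k=C_k$ of Eq.~(\ref{Ck}), and therefore $\|N_k^\star\|=x_k(\nu)$. This number increases with $k$, so the assumption of linear independence entails no loss. Equation (\ref{asym}) follows from $\|J_k\|=\sqrt{k-1}$ and from the fact that $J_k+J_k^\dagger$ is the Jacobi matrix of $He_k$.

We now prove by induction on $j$ that
\begin{equation}
\tr N_j^n\le\tr(N_j^\star)^n\qquad(n=0,1,2,\dots).
\label{moments}
\end{equation}
For $j=1$ this is $|z_1|^{2n}\le\nu^n$.

For a matrix $X$, define the power series $\ell_X(y)=-\log\det(1-yX)=\sum_{n\ge1}y^n\tr X^n/n$. With $y=1/x$, Eq.~(\ref{rec}) reads
\begin{equation}
\ell_{N_{j+1}}=\ell_W-\log\Big[1-|z_{j+1}|^2\,y\,\exp\big(\ell_W-\ell_{N_j}\big)\Big].
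\label{series}
\end{equation}
Equation (\ref{W}) and the min-max principle give
\begin{equation}
0\le\tr W^n-\tr N_j^n\le\tr(N_j+1)^n-\tr N_j^n=\sum_{l<n}\binom nl\tr N_j^l .
\end{equation}
For the starred matrices the upper bound is an equality.

By the induction hypothesis, the coefficients of $\ell_W-\ell_{N_j}$ are therefore nonnegative and at most their starred values. Adding $\ell_{N_j}$, we see that the same holds for $\ell_W$. The series of $\exp(\cdot)$ and $-\log(1-\cdot)$ have nonnegative coefficients, and $|z_{j+1}|^2\le\nu$. Hence every coefficient in Eq.~(\ref{series}) is at most its starred value. This proves Eq.~(\ref{moments}) for $j+1$.

Taking the $n$th root of Eq.~(\ref{moments}) and letting $n\to\infty$ gives $\|N_k\|\le x_k(\nu)$, which is Eq.~(\ref{charlier}).

If $k=2$ and $|z_1|^2=|z_2|^2=\nu$, then $\det N_2=\nu^2=x_+x_-$. The smaller eigenvalue of $N_2$ is then at least $x_-$, which proves Eq.~(\ref{two}).

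\subsection{Optimality}

Fix one orbit center, and let $k$ distinct points $z_j$ on the circle $|z|^2=\nu$ tend to $\sqrt\nu$. The divided differences of $e^{za^\dagger}|0\ra$ converge, together with their images under $a$, to $(a^\dagger)^le^{\sqrt\nu a^\dagger}|0\ra/l!$ for $l<k$. This is the familiar way of building number states from nearby coherent states \cite{MA}. The limit vectors span the starred space, so $\|N_k\|\to x_k(\nu)$.

\end{document}
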